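\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{How counting black hole states\\ fixes the temperature of their radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}\noindent{\large\bf Abstract}\\[8pt]
't~Hooft has argued that information conservation makes the second region of the Penrose diagram a clone of the first, and that a black hole then radiates at twice Hawking's temperature. We show that his premises, a unitary black hole and the Shapiro effect outside it, already determine the temperature, provided that the radiation has ordinary statistical fluctuations. The outcome is Hawking's value, with an explicit error bound, whatever identification is made between the two regions. Nothing is assumed about smoothness of the horizon or about the vacuum stress tensor. For free bosonic fields the thermal form of the radiation follows as well. For arbitrary matter in thermal equilibrium, we obtain the temperature in the limit of large mass.
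\end{quotation}

\section{Introduction}

Much of the work on quantum black holes starts from one principle:
\begin{quote}
A black hole has a finite number of states below any given energy, and operations performed from the outside act unitarily on its states.
\end{quote}
't~Hooft combines this principle with the Shapiro effect, by which particles going in displace the particles coming out\,\cite{DrayHooft}. He is led to regard region $II$ of the Penrose diagram as a `quantum clone' of the physical region $I$\,\cite{clones}. Green functions then have half their usual period in Euclidean time, and he finds\,\cite{source}
\begin{equation}
T=2T_H\ ,\qquad S=\tfrac12\cdot 4\pi GM^2\ ,\qquad\hbox{where}\quad T_H=\frac1{8\pi GM}
\label{claim}
\end{equation}
is Hawking's value\,\cite{Hawking}. He also suggests that every identification of the two regions would give this factor 2. The proposal goes back to 1984\,\cite{ambiguity} and is developed further in Ref.\,\cite{alternative}. Akal\,\cite{Akal} has recently proposed a state in which an identification leaves the temperature unchanged, but that does not exclude \eqref{claim}.

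The standard derivations of $T_H$ do not exclude it either. They assume that the Euclidean geometry or the quantum state is regular at the horizon\,\cite{GH,HNS,FH,KW}, or they take a symmetry containing the translations along the horizon as given\,\cite{Sewell,BB,GL,Strich}. The clone theory has a conical singularity, and denies these assumptions.

The closest earlier work that avoids them is by Mathur and Mehta\,\cite{MM}. They argue that any sufficiently compact object has $T\approx T_H$, since otherwise Einstein's equations have no acceptable solution just outside it. They need thermal radiation and an assumed form of the vacuum stress tensor. The clone theory denies this input too, as it takes the equilibrium state to leave the metric undisturbed\,\cite{clones}. Can the factor 2 be decided from premises that the theory does accept?

We shall see that it can. Throw in a light shell of matter. The number of available states grows by a factor $e^{\Delta S}$, so by unitarity no event can become more than $e^{\Delta S}$ times as likely as it is in equilibrium. But gravity is universal, and this one shell shifts the out-going particles in $N$ partial waves at once, where $N$ can be vastly larger than $\Delta S$. If the shift made a noticeable difference in each of them, the resulting state would be far too improbable. Therefore the radiation must be almost invariant under the shift, and this fixes its temperature. For independent partial waves we find
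\begin{equation}
\frac{|T^2-T_H^2|}{\max(T^2,T_H^2)}\ \le\ \frac{8200}{\eps}\,\Big(\eta+\sqrt{\frac{\Delta S+4}{2N}}\ \Big)\ .
\label{main}
\end{equation}
Here $\eps$ is the relative size of the shift, for instance $\frac12$, and $\eta$ is the systematic error of the near-horizon description. We then remove, in turn, the assumption that the radiation is thermal and the assumption that it consists of free bosons.

That unitary operations of low energy can hardly disturb an equilibrium ensemble is familiar. It was used by Marolf and Polchinski\,\cite{MP} and by Raju\,\cite{Raju} in discussions of the black hole interior. What we add is its application to the Shapiro shift in many channels. This turns the translation symmetry of the horizon from a hypothesis into a consequence, with an error that can be bounded.

\section{The exterior region and the Shapiro effect}

We put $\hbar=c=k=1$, and write $\ell_P^2=G$, $R=2GM$ and $\kappa=1/2R$, so that $T_H=\kappa/2\pi$. The Kruskal--Szekeres coordinates are given by
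\begin{equation}
xy=\Big(\frac rR-1\Big)e^{r/R}\ ,\qquad y/x=e^{2\kappa t}\ .
\end{equation}
Only region $I$, where $x>0$ and $y>0$, will be used. Out-particles move at fixed $x$ and in-particles at fixed $y$. A time translation multiplies $x$ by $e^{-\kappa t}$.

Let a spherical shell with energy $E\ll M$ fall in along $y=y_0$. The radius $r$ is continuous across the shell, while $R$ increases by $2GE$. Near the horizon $xy\simeq e\,(r-R)/R$. To leading order, an out-particle found at $x$ after the crossing was therefore at $x+a$ before it, with
\begin{equation}
a=\frac{eE}{My_0}\ .
\label{shift}
\end{equation}
This is the spherically symmetric Shapiro shift\,\cite{DrayHooft,SS}.

We observe the out-particles just after the crossing, in the \emph{window} $1\le x\le e$. Let $h$ be the proper distance from the horizon at which the edge $x=1$ meets the shell. From $r-R\simeq h^2/4R$ we get $y_0=eh^2/4R^2$, and hence
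\begin{equation}
\frac E{T_H}=\frac{\pi a}2\,\frac{h^2}{\ell_P^2}\ .
\label{cost}
\end{equation}
A quantum shell has no sharp momentum, so we allow $a$ to be random, with
\begin{equation}
0<\eps\le a\le\eps'\le1\ .
\end{equation}
Particles that were at $x<a$ are dragged across the horizon, and their fate depends on the theory. We do not look at them. If a clone rule sends them back by the reflection $x\to-x$, they reappear at $x<a$, outside the window.

At distance $h$, the centrifugal potential for angular momentum $\ell$ is of order $\kappa^2(\ell h/R)^2$. Choose a small number $\zeta$. For $\ell<\zeta R/h$ the potential is negligible, and the out-going part of each partial wave of a massless field is a function of $x$ alone. We call it a \emph{channel}. The number of channels is
\begin{equation}
N\simeq(\zeta R/h)^2\ .
\label{number}
\end{equation}
At fixed $h$ and $\zeta$, this grows with the area of the horizon, while the cost \eqref{cost} does not.

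If $B$ is an observable of one channel, localised in an interval $J$ of the $x$ axis, we write $\alpha_tB$ for its time translate, localised in $e^{-\kappa t}J$. We write $\tau_aB$ for its shifted copy, localised in $J+a$. Thus,
\begin{equation}
\tau_a\tau_b=\tau_{a+b}\ ,\qquad \tau_a\,\alpha_t=\alpha_t\,\tau_{a e^{\kappa t}}\qquad(a,b\ge0)\ .
\label{algebra}
\end{equation}
The expectation value of $B$ in a state $\om$ of the channel is written $\om(B)$. The state is \emph{stationary} if $\om(\alpha_tB)=\om(B)$. The Shapiro effect replaces $\om(B)$ by $\om(\tau_aB)$.

\section{Counting quantum states}

Put the black hole in a reflecting box. For an observable $0\le B\le1$ of one channel, localised in the window, let
\begin{equation}
\bar B=\frac1N\sum_{j=1}^N B_j
\end{equation}
be its average over the channels. We make three assumptions. The last two involve a number $s$, the accuracy, and are to hold for every such $B$.

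\begin{itemize}
\item[\bf A.] \emph{Information is conserved.} The projector $P_M$ on energies up to $M$ has finite rank $e^{S(M)}$, and equilibrium is described by $\rho_M=e^{-S(M)}P_M$. Sending in the shell is a unitary operation $V$. In the state $V\rho_MV^\dagger$, the energy exceeds $M+E$ with probability at most $\frac1{16}$. We write $\Delta S=S(M+E)-S(M)$.

\item[\bf B.] \emph{The radiation has small fluctuations.} There is a stationary state $\om$ of one channel such that, in $\rho_M$,
\begin{equation}
\Prob\big(\,|\bar B-\om(B)|>s\,\big)\le\tfrac1{16}\,e^{-\Delta S}\ .
\label{fluct}
\end{equation}
The same holds in $\rho_{M+E}$, with some state $\om'$ in the place of $\om$.

\item[\bf C.] \emph{The Shapiro effect operates in the window.} In the state $V\rho_MV^\dagger$, with probability at least $\frac12$, the value of $\bar B$ lies within $s$ of $\om(\tau_aB)$ for some $a\in[\eps,\eps']$.
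\end{itemize}

How small is $s$? Suppose that the channels are independent, as they are in the thermal state of a free field at any temperature, and let $\om$ be the average of their states. By Hoeffding's inequality\,\cite{Hoeffding}, $\bar B$ differs from its mean by more than $u$ with probability at most $2e^{-2Nu^2}$. The same is true after a shift by any given $a$. Let $\eta$ bound the differences between the true means and their idealised values $\om(B)$, $\om'(B)$ and $\om(\tau_aB)$. Since $2e^{-4}<\frac1{16}$, assumptions B and C then hold with
\begin{equation}
s=\eta+\sqrt{\frac{\Delta S+4}{2N}}\ .
\label{accuracy}
\end{equation}
If $S$ is any fixed multiple of $GM^2$, then $\Delta S$ is of order $E/T_H$. By \eqref{cost} and \eqref{number}, the square root is then of order $h^2/(\zeta R\,\ell_P)$.

Now we count. Let $\Pi$ be any projector, put $P=P_{M+E}$, and let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. The triangle inequality gives
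\begin{equation}
\|\Pi V\rho_M^{1/2}\|_2\le\|\Pi PV\rho_M^{1/2}\|_2+\|(1-P)V\rho_M^{1/2}\|_2\ .
\end{equation}
The last term is at most $\frac14$, by A. Unitarity gives $V\rho_MV^\dagger\le e^{-S(M)}$, so the square of the first term on the right is at most $e^{-S(M)}\Tr(\Pi P)$. Therefore,
\begin{equation}
\big[\Tr(\Pi\,V\rho_MV^\dagger)\big]^{1/2}\le\big[e^{\Delta S}\,\Tr(\Pi\rho_{M+E})\big]^{1/2}+\tfrac14\ .
\label{count}
\end{equation}
Choose $\Pi$ to project on $|\bar B-\om'(B)|>s$. By B, the right hand side is at most $\frac12$. After the shell has passed, $\bar B$ thus lies within $s$ of $\om'(B)$ with probability at least $\frac34$. This event must overlap with the one in C. It follows that $|\om(\tau_aB)-\om'(B)|\le2s$ for some $a\in[\eps,\eps']$.

Eq.~\eqref{count} also holds when we send in nothing, $V=1$. Using \eqref{fluct} in the place of C, we find in the same way that $|\om(B)-\om'(B)|\le2s$. The unknown state $\om'$ drops out, and we have proved:

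\begin{quote}
{\bf Lemma.} Assume A, B and C. For every observable $0\le B\le1$ in the window, there is an $a\in[\eps,\eps']$ such that
\begin{equation}
|\om(\tau_aB)-\om(B)|\le4s\ .
\label{lemma}
\end{equation}
\end{quote}

Some remarks:
\begin{itemize}
\item No relation between the entropy and the temperature was used, and no canonical ensemble for the black hole.
\item Independence of the channels is more than we need. If the variance of $\bar B$, in the two ensembles and after each given shift, is at most $w^2$, Chebyshev's inequality allows $s=\eta+4w\,e^{\Delta S/2}$. At fixed $h$, $\Delta S$ stays bounded as $M\to\infty$. For the statistical term to vanish in that limit it is enough that $w\to0$, however slowly.
\item The effects that make up $\eta$ are, for free fields, of relative order $\zeta^2$, $h^2/R^2$, $E/M$ and $\ell_P^2/h^2$. This is the usual power counting, and we do not claim it as a proved bound. It enters only in our estimates of magnitudes. The theorems below hold for any value of $s$.
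\end{itemize}

\section{On the temperature}

Let each channel be a free bosonic field $\phi(x)$, as it is for one polarisation of the photon or the graviton. Suppose that $\om$ is thermal, with temperature $T=q\,T_H$ for some $q>0$. This is the Gaussian state with zero mean and two-point function
\begin{equation}
W_q(x,x')=\om\big(\partial\phi(x)\,\partial\phi(x')\big)
=-\frac1{4\pi(x-x'+i0)^2}\,\frac{q^2\sinh^2\theta}{\sinh^2q\theta}\ ,\qquad\theta=\tfrac12\log\frac x{x'}\ .
\label{Wq}
\end{equation}
Hawking's state $\om_H$ has $q=1$, and it is exactly shift invariant. For $q=2$ one recognises the image term due to the clone,
\begin{equation}
W_2=-\frac1{4\pi}\Big[\frac1{(x-x'+i0)^2}-\frac1{(x+x')^2}\Big]\ .
\label{image}
\end{equation}
A shift changes $x+x'$ into $x+x'+2a$, which can be detected inside the window. We now construct, for every $q$, an observable that does this.

For real $f$, define
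\begin{equation}
\xi(f)=\int f(x)\,\partial\phi(x)\,\dd x\ ,\qquad F(\sigma)=f(e^\sigma)\ ,\qquad\hat F(\nu)=\int F(\sigma)e^{i\nu\sigma}\dd\sigma\ .
\end{equation}
Put $\mu=\max(1,q)$ and $D=|q^2-1|/\mu^2<1$. Choose $F(\sigma)=\sin\pi\mu\sigma$ for $0\le\sigma\le1/\mu$, and $F=0$ elsewhere, so that $f$ is supported in the window. Let $v(b)$ be the variance of $\tau_b\,\xi(f)$ in the state $\om$.

First we bound $v(0)$ from above. Using $z\coth z\le\sqrt{1+z^2}$ and the Schwarz inequality,
\begin{equation}
\begin{split}
v(0)&=\int_0^\infty\frac{\nu\,\dd\nu}{4\pi}\coth\frac{\pi\nu}q\ |\hat F(\nu)|^2
\le\tfrac14\|F\|_2\Big(\|F'\|_2^2+\frac{q^2}{\pi^2}\|F\|_2^2\Big)^{1/2}\\
&\le\tfrac18\sqrt{\pi^2+\pi^{-2}}<0.395\ ,
\end{split}
\label{vzero}
\end{equation}
where the norms are now $L^2$ norms, $\|F\|_2^2=1/2\mu$ and $\|F'\|_2^2=\pi^2\mu/2$.

Next we bound the change of $v$ from below. Only the smooth function $W_q-W_1$ contributes to it. Put $X=x+b$, $X'=x'+b$ and $\theta=\frac12\log(X/X')$. Then $(X-X')^2=4XX'\sinh^2\theta$ does not depend on $b$, while $\dd\theta/\dd b=-\sinh\theta/\sqrt{XX'}$. Differentiating \eqref{Wq} gives
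\begin{equation}
\frac{\dd v}{\dd b}=-\frac1{8\pi}\iint\frac{f(x)f(x')}{(XX')^{3/2}}\,Q(\theta)\,\dd x\,\dd x'\ ,\qquad
Q(\theta)=\frac{q^2\sinh\theta}{\sinh^2q\theta}\,(q\coth q\theta-\coth\theta)\ .
\label{dv}
\end{equation}
With $z\coth z=1+\sum_{k\ge1}2z^2/(z^2+\pi^2k^2)$, this becomes
\begin{equation}
Q(\theta)=(q^2-1)\ \frac{\sinh\theta}\theta\ \Big(\frac{q\theta}{\sinh q\theta}\Big)^2\
\sum_{k\ge1}\frac{2\pi^2k^2}{(\pi^2k^2+q^2\theta^2)(\pi^2k^2+\theta^2)}\ .
\end{equation}
So $Q$ has the sign of $q-1$ everywhere. On the support of the integrand, $|\theta|\le\frac12$ and $|q\theta|\le\frac12$ for all $b\ge0$. The last three factors are then at least $1$, $0.92$ and $\frac13(1+1/4\pi^2)^{-2}$, respectively. Hence $|Q|\ge0.29\,|q^2-1|$.

Since $x\ge1$, we have $X\le(1+b)x$. Jensen's inequality then gives
\begin{equation}
\int\frac{f(x)\,\dd x}{X^{3/2}}\ge(1+b)^{-3/2}\int F(\sigma)e^{-\sigma/2}\dd\sigma\ge(1+b)^{-3/2}\,\frac{2e^{-1/4}}{\pi\mu}\ .
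\end{equation}
By concavity, $\int_0^a(1+b)^{-3}\dd b\ge\frac38a$ for $0\le a\le1$. Integrating \eqref{dv} and dividing by \eqref{vzero}, we find for all $a\in[\eps,\eps']$,
\begin{equation}
\Big|\frac{v(a)}{v(0)}-1\Big|\ \ge\ \frac{0.29}{8\pi}\cdot\frac{4e^{-1/2}}{\pi^2}\cdot\frac38\cdot\frac{\eps D}{0.395}\ \ge\ \frac{\eps D}{375}\ .
\end{equation}

Finally, take
\begin{equation}
B=\tfrac12+\tfrac12\cos\Big(\xi(f)\sqrt{2/v(0)}\,\Big)\ ,\qquad\hbox{so that}\qquad
\om(\tau_aB)=\tfrac12+\tfrac12e^{-v(a)/v(0)}\ .
\end{equation}
For real $z$, $|e^z-1|\ge|z|/(1+|z|)$. As $\eps D\le1$, we get $|\om(\tau_aB)-\om(B)|\ge\eps D/(2e\cdot376)$ for all $a\in[\eps,\eps']$. Comparing this with the Lemma, and noting that $8e\cdot376<8200$, we obtain our main result:

\begin{quote}
{\bf Theorem 1.} Assume A, B and C. If $\om$ is the thermal state of a free bosonic channel at temperature $T$, then
\begin{equation}
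\frac{|T^2-T_H^2|}{\max(T^2,T_H^2)}\le\frac{8200\,s}\eps\ .
\label{thm1}
\end{equation}
In particular, $T=2T_H$ is impossible if $s<9\cdot10^{-5}\,\eps$.
\end{quote}

With \eqref{accuracy} this is Eq.~\eqref{main}. The constant has not been optimised. By the estimates of the previous section, the bound tends to zero when $\zeta\to0$ and
\begin{equation}
\ell_P\ll h\ll\sqrt{\zeta R\,\ell_P}\ .
\label{range}
\end{equation}
For one solar mass, $R\simeq1.8\cdot10^{38}\ell_P$. Take $h=10^{14}\ell_P$, which is about $10^{-19}$\,cm, with $\zeta=10^{-4}$ and $\eps=\frac12$. Then $N\simeq3\cdot10^{40}$, and $\Delta S\le1.6\cdot10^{28}$ for Hawking's entropy as well as for 't~Hooft's. With $\eta$ of order $\zeta^2$ one finds $s\simeq5\cdot10^{-7}$. This fixes $T$ within half a percent, while we stay fourteen orders of magnitude away from the Planck length.

\section{Without a thermal state}

An unconventional horizon might emit radiation that has no temperature at all. So let $\om$ now be any stationary state of the free bosonic channel, Gaussian or not, with a finite energy flux. By this we mean that its mean occupation numbers $n(\nu)$, at the frequencies $\kappa\nu$, obey
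\begin{equation}
\Phi\equiv24\int_0^\infty\nu\,n(\nu)\,\dd\nu<\infty\ .
\end{equation}
Here $\nu\,n(\nu)\dd\nu$ may be any positive measure. The normalisation is such that $\Phi=1$ in Hawking's state.

The idea is to shift repeatedly. This squeezes an observable into a short interval of time, where all states of finite flux look alike. Short-distance behaviour plays a similar role in Refs.\,\cite{HNS,FH}, where it is imposed on the horizon. Here we need it only inside the window, and it follows from $\Phi<\infty$.

Let $f$ be supported in the window, and let $B^{(0)}$ be the projector on $\xi(f)\in Y$, for any Borel set $Y$ of real numbers. It is localised in $[1,1+d_0]$, with $d_0=e-1$. Given $B^{(j)}$, localised in $[1,1+d_j]$, let $a_j$ be the shift provided by the Lemma, and define
\begin{equation}
B^{(j+1)}=\alpha_{t_j}\tau_{a_j}B^{(j)}\ ,\qquad e^{\kappa t_j}=1+a_j\ .
\end{equation}
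This is localised in $[1,1+d_{j+1}]$, with $d_{j+1}=d_j/(1+a_j)$, so it again lies in the window. Both $\om$ and $\om_H$ are stationary, and $\om_H$ is shift invariant. After $k$ steps we therefore have
\begin{equation}
|\om(B^{(k)})-\om(B^{(0)})|\le4ks\ ,\qquad\om_H(B^{(k)})=\om_H(B^{(0)})\ ,\qquad d_k\le\frac{e-1}{(1+\eps)^k}\ .
\label{iterate}
\end{equation}

Now $B^{(k)}$ is a spectral projector of a smeared field $\xi$, whose test function $F(\sigma)$ is supported in $[0,d]$, with $d=d_k$. Split this field into its positive and negative frequency parts, $\xi=\sqrt{v_0}\,(c+c^\dagger)$, with $[c,c^\dagger]=1$. Here
\begin{equation}
v_0=\int_0^\infty\frac{\nu\,\dd\nu}{4\pi}|\hat F(\nu)|^2=\frac1{8\pi}\iint\frac{(F(\sigma)-F(\sigma'))^2}{(\sigma-\sigma')^2}\,\dd\sigma\,\dd\sigma'\ .
\end{equation}
Keeping only those pairs of points of which one lies outside $[0,d]$, we get
\begin{equation}
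v_0\ge\frac1{4\pi}\int_0^dF(\sigma)^2\Big(\frac1\sigma+\frac1{d-\sigma}\Big)\dd\sigma\ge\frac{\|F\|_2^2}{\pi d}\ge\frac{\|F\|_1^2}{\pi d^2}\ .
\end{equation}
Since $|\hat F|\le\|F\|_1$, the oscillator $c$ is hardly excited:
\begin{equation}
\om(c^\dagger c)=\frac1{v_0}\int_0^\infty\frac{\nu\,\dd\nu}{4\pi}\,n(\nu)\,|\hat F(\nu)|^2\le\frac{\Phi\,d^2}{96}\ .
\end{equation}
If a density matrix assigns probability $p_0$ to a pure state, the probabilities that the two assign to any event differ by at most $\sqrt{1-p_0}$\,\cite{FvdG}. For the ground state of our oscillator, $1-p_0\le\om(c^\dagger c)$. Thus $\om(B^{(k)})$ lies within $d\sqrt{\Phi/96}$ of its ground state value. The same holds for $\om_H(B^{(k)})$, with $\Phi=1$. Together with \eqref{iterate} and $(e-1)/\sqrt{96}<\frac15$, this proves:

\begin{quote}
{\bf Theorem 2.} Assume A, B and C, where $\om$ is any stationary state of a free bosonic channel with finite flux $\Phi$. For every real test function $f$ in the window, every Borel set $Y$ and every integer $k\ge0$,
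\begin{equation}
\big|\Prob_\om\big(\xi(f)\in Y\big)-\Prob_{\om_H}\big(\xi(f)\in Y\big)\big|\le4ks+\frac{1+\sqrt\Phi}{5\,(1+\eps)^k}\ .
\end{equation}
\end{quote}

For small $s$, a suitable $k$ makes the right hand side of order $(s/\eps)\log\big((1+\sqrt\Phi)/s\big)$, uniformly in $f$ and $Y$. The distributions of all $\xi(f)$ determine the expectation values of all Weyl operators, and hence the state. As $s\to0$ at bounded flux, the whole quantum state in the window, averaged over the channels, becomes Hawking's.

\section{Arbitrary matter}

Could fermions or interactions change the answer? We now let the channel be any local quantum system in thermal equilibrium. For interacting fields one should think of a channel as a patch of the horizon. The proof of the Lemma does not depend on its nature.

The observables of a channel are taken to form a $C^*$-algebra with unit. To each compact interval $J\subset(0,\infty)$ belongs a $C^*$-subalgebra $\cA(J)$, which grows with $J$. The $\alpha_t$ form a group of automorphisms and the $\tau_a$ a semigroup of unital $*$-endomorphisms. They move the intervals as in Section~2 and obey \eqref{algebra}. We take $\alpha_tB$ and $\tau_aB$ to be norm continuous in $t$ and $a$, which amounts to using smeared observables. The generator $\delta=\dd\tau_a/\dd a|_{a=0}$ is then a closed derivation, with
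\begin{equation}
\delta\,\alpha_t=e^{\kappa t}\alpha_t\,\delta\ .
\label{deriv}
\end{equation}
Equilibrium at inverse temperature $0<\beta<\infty$ is expressed by the KMS condition. It says that $\om(A\,\alpha_tB)$ extends to a function analytic for $0<\mathrm{Im}\,t<\beta$ and continuous on the closed strip, whose value at $t+i\beta$ is $\om(\alpha_t(B)A)$.

Call an observable \emph{narrow} if it is localised in some $[x_1,x_2]$ with $x_2/x_1<e$. We assume that there is something to be shifted:
\begin{equation}
\om\big((\tau_aB-B)^*(\tau_aB-B)\big)\ne0\quad\hbox{for some narrow $B$ and some $a>0$}\ .
\label{nontrivial}
\end{equation}
Consider a limit of large black holes in which $s\to0$ and $\eps'\to\eps$, while the channel state converges to $\om$, with time measured in units of $1/\kappa$. The Lemma and norm continuity give
\begin{equation}
\om(\tau_\eps B)=\om(B)\quad\hbox{for all }B\in\cA([1,e])\ .
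\label{local}
\end{equation}
It is known that a full symmetry group of this type fixes $\beta$\,\cite{BB,GL,Strich}. Our third step below is a version of the analyticity argument used there and in Ref.\,\cite{Borchers}. But \eqref{local} concerns only one shift in one window, so we must first extend it.

\medskip\noindent\emph{First step: all shifts.} Let $B\in\cA([x_1,x_2])$ be narrow, and put $\chi(b)=\om(\tau_bB)$ for $b\ge0$. By stationarity and \eqref{algebra}, Eq.~\eqref{local} implies $\om(\tau_{\eps\lambda}C)=\om(C)$ for all $\lambda>0$ and $C\in\cA([\lambda,e\lambda])$. Taking $C=\tau_bB$, we find
\begin{equation}
\chi(b+\eps\lambda)=\chi(b)\qquad\hbox{whenever}\qquad(x_2+b)/e<\lambda<x_1+b\ .
\end{equation}
The points $b+\eps\lambda$ fill a non-empty open interval that depends continuously on $b$. For nearby values of $b$ these intervals overlap. So $\chi$ is locally constant, and therefore constant.

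\medskip\noindent\emph{Second step: distant pairs.} Let $A$ and $B$ be narrow and in the domain of $\delta$. Consider
\begin{equation}
g(t)=\om\big(\delta(A\,\alpha_tB)\big)=\om\big(\delta(A)\,\alpha_tB\big)+e^{\kappa t}\,\om\big(A\,\alpha_t\delta B\big)\ .
\end{equation}
When $t$ nearly aligns the left end points of the two intervals, $A\,\alpha_tB$ is narrow, and $g(t)=0$ by the first step. By the KMS condition, $g$ is the continuous boundary value of a function analytic in a strip. Since it vanishes on an interval, it vanishes identically. Hence $\om(\delta(AB))=0$. The same applies to the pair $\tau_bA$, $\tau_bB$, and integration over $b$ gives
\begin{equation}
\om\big(\tau_a(AB)\big)=\om(AB)\qquad(a\ge0)\ .
\label{pairs}
\end{equation}
Every narrow $B$ is the limit, as $b\to0$, of $b^{-1}\int_0^b\tau_aB\,\dd a$, which for small $b$ is narrow and in the domain of $\delta$. So \eqref{pairs} holds for all $A$ and $B$ in the closed linear span $\cD$ of the narrow observables. This space is invariant under $\alpha_t$, $\tau_a$ and the adjoint.

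\medskip\noindent\emph{Third step: imaginary time.} Let $\cD_0$ be the span of the elements $\int e^{-\lambda t^2}\alpha_tB\,\dd t$, with $\lambda>0$ and $B$ narrow and in the domain of $\delta$. It is dense in $\cD$. For $A\in\cD_0$, both $\alpha_zA$ and $\alpha_z\delta A$ are entire functions of $z$ with values in $\cD$, and \eqref{deriv} holds for complex $z$. Define
\begin{equation}
K_a(z)=\om\big(\alpha_z(A^*)\,\tau_a(\alpha_zA)\big)\ .
\end{equation}
This is entire and bounded on horizontal strips, and $K_0(z)=\om(A^*A)$. Write $C=\alpha_zA$. For real $z$ we have $\alpha_z(A^*)=C^*$, and for $\mathrm{Im}\,z=-\beta/2$ we have $\alpha_z(A^*)=\alpha_{-i\beta}(C^*)$. With the KMS condition this gives
\begin{equation}
K_a(z)=\begin{cases}\om(C^*\,\tau_aC)&\hbox{if }\ \mathrm{Im}\,z=0\ ,\\[2pt]
\om(\tau_a(C)\,C^*)&\hbox{if }\ \mathrm{Im}\,z=-\beta/2\ .\end{cases}
\label{edges}
\end{equation}
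On both lines, the Schwarz inequality and \eqref{pairs} give $|K_a|\le K_0$. By the three lines theorem, this also holds between them. Consequently the derivative
\begin{equation}
\partial_aK_a(z)\big|_{a=0}=e^{\kappa z}\,\om(A^*\delta A)
\end{equation}
has a real part $\le0$ throughout the strip. On the two edges, this real part equals $\frac12\om(\delta(C^*C))$ and $\frac12\om(\delta(CC^*))$, respectively, and both vanish by \eqref{pairs}. Thus $\om(A^*\delta A)=-ip$ with $p$ real. Putting $z=-i\varphi/\kappa$, we obtain
\begin{equation}
p\sin\varphi\ge0\quad\hbox{for }\ 0\le\varphi\le\tfrac12\beta\kappa\ ,\qquad\quad p\sin\tfrac12\beta\kappa=0\ .
\label{sine}
\end{equation}
If $p\ne0$ for some $A$, then $\frac12\beta\kappa$ must be the first positive zero of the sine, which is $\pi$.

Suppose instead that $p=0$ for all $A\in\cD_0$. By polarisation and density, $\om(A'^*\delta A)=0$ for all $A'\in\cD$. In particular $\delta A$ has length zero in the seminorm $\|C\|_\om=\om(C^*C)^{1/2}$. By \eqref{pairs}, so has $\tau_aA-A=\int_0^a\tau_b\,\delta A\,\dd b$. This extends by density to all of $\cD$, in contradiction with \eqref{nontrivial}. We have proved:

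\begin{quote}
{\bf Theorem 3.} Let $\om$ be a KMS state of a channel as defined in this section, obeying \eqref{nontrivial}. If it is invariant under one shift in one window, Eq.~\eqref{local}, then $\beta=2\pi/\kappa$. In particular this holds if $\om$ is a limit of states obeying A, B and C with $s\to0$ and $\eps'\to\eps$.
\end{quote}

The number $p$ measures the light cone momentum that generates the shift. At the doubled temperature, $\frac12\beta\kappa=\frac12\pi$, and Eq.~\eqref{sine} would force this momentum to vanish for every excitation.

\section{Conclusion}

Under assumptions A, B and C, with $s/\eps\to0$, a large black hole radiates at $T=T_H$. With the thermodynamic relation $1/T=\dd S/\dd M$, which is also used in Ref.\,\cite{source}, its entropy is $4\pi GM^2$ to leading order. Region $II$ did not enter the argument. No identification of it with region $I$ that respects these assumptions can change the temperature, by a factor 2 or by any other factor.

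The periodicity argument behind \eqref{claim} does produce an acceptable thermal state on a fixed background, namely \eqref{image}. That state, however, records the position of the horizon in each of a huge number of channels. When a little matter falls in, the horizon moves, and all these records become wrong together. The slightly heavier black hole has too few states of that kind to receive the ones we started with.

One may still regard region $II$ as carrying no independent information. Given a density matrix $\rho$ for region $I$, the two-sided state with components $\langle i|\sqrt\rho\,|j\rangle$ is fixed by $\rho$, and is invariant under exchange of the two sides combined with complex conjugation. For thermal $\rho$ this is Israel's state\,\cite{Israel}, and it is compatible with $T_H$. What is excluded is to read $e^{-H/2T_H}$ itself as the equilibrium density matrix.

Our results are conditional, and a theory with $T\ne T_H$ can escape them. It must then give up unitarity with the usual order of magnitude for the entropy, or else ordinary radiation or the Shapiro law \eqref{shift} throughout the range \eqref{range}. A strong deformation of the metric at $h\sim\sqrt{R\,\ell_P}$, as found in Ref.\,\cite{MM} for $T\ne T_H$, would be one way. That way is closed to a theory which, like that of Ref.\,\cite{source}, keeps the Schwarzschild metric and conventional physics beyond a few Planck lengths from the horizon.

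Two limitations should be noted. Theorem~2 constrains the average over the channels, so that the few partial waves that reach infinity are covered only if, as in equilibrium, all channels share one temperature. Theorem~3 gives no rate of convergence. On the other hand, the geometry entered the proofs only through \eqref{algebra} and assumption C. They apply unchanged to any other horizon with $\kappa>0$ for which our assumptions hold.

\end{document}
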